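\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfo}{\mathbf{o}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\SR}{\textsc{Sparse Regression}}
\newcommand{\NSR}{\textsc{Noisy Sparse Regression}}
\newcommand{\EC}{\textsc{Exact Cover}}

\title{A Short Proof that Variable Selection is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that some $k$ columns of an $m\times p$ Boolean matrix span the
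all-ones vector. Foster, Karloff, and Thaler proved that, unless NP has
randomized quasipolynomial-time algorithms, one cannot efficiently approximate
that vector to squared error $p^{C_1}m^{1-C_2}$, even using
$k\cdot 2^{\lg^{1-\delta}p}$ columns. Here $\delta,C_1,C_2$ are any positive
constants. Their proof rests on the PCP theorem and the parallel repetition
theorem.

We prove the same theorem by a direct, deterministic reduction from \EC. The
argument uses no PCP, no low-degree test, and no gap amplification. Its
soundness analysis needs one algebraic fact: two distinct univariate polynomials
of degree at most $d$ agree in at most $d$ places.
\end{abstract}

\section{Introduction}

A response vector is known to be an exact linear combination of $k$ of the
available predictors. Can we find a rough fit efficiently if we may use many
more than $k$ of them? Foster, Karloff, and Thaler \cite{FKT} showed that in
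the worst case we cannot. The purpose of this paper is to give an elementary
proof of their result.

Write $\bfe$ for the all-ones vector of the appropriate dimension, $\|\cdot\|$
for the Euclidean norm, and $\|\bfx\|_0$ for the number of nonzero entries of
$\bfx$. Following \cite{FKT}, we define $(g,h)$-\SR\ to be this problem.
\begin{itemize}
\item Given: A matrix $B\in\{0,1\}^{m\times p}$ and a positive integer $k$,
with the promise that $B\bfx^*=\bfe$ for some $\bfx^*\in\R^p$ with
$\|\bfx^*\|_0\le k$.
\item Goal: With probability at least $1/2$, produce an $\bfx$ with
$\|\bfx\|_0\le k\cdot g(p)$ and $\|B\bfx-\bfe\|^2\le h(m,p)$.
\end{itemize}
(The definition in \cite{FKT} asks for success with high probability. Asking
only for $1/2$ strengthens the hardness statement.) The main result of that
paper, its Theorem~2, is the first assertion below.

\begin{theorem}\label{thm:main}
Let $\delta,C_1,C_2$ be positive constants, and put
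\[
g(p)=2^{\lg^{1-\delta}p},\qquad h(m,p)=p^{C_1}m^{1-C_2}.
\]
If $\mathrm{NP}\not\subseteq\textsc{BPTime}(n^{\polylog(n)})$, then
$(g,h)$-\SR\ has no randomized quasipolynomial-time algorithm. If
$\mathrm{NP}\not\subseteq\textsc{DTime}(n^{\polylog(n)})$, then it has no
deterministic one.
\end{theorem}

The second assertion comes for free because our reduction is deterministic.
Apart from basic algebra, the proof uses just two outside results.
\begin{itemize}
\item \EC\ is NP-complete \cite{Karp}. The input to this problem is a Boolean
matrix $A$, and the question is whether some Boolean vector $\bfz$ satisfies
$A\bfz=\bfe$. We call such a $\bfz$ an \emph{exact cover}.
\item For each integer $N\ge2$ there is a prime strictly between $N$ and $2N$
(Bertrand's postulate).
\end{itemize}

The paper \cite{FKT} also treats $(g,h)$-\NSR. In this variant the same promise
holds, and the algorithm receives $B$, $k$, and a vector $\bfy$ obtained by
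adding independent $N(0,1)$ noise to each entry of $B\bfx^*$. It must return
an $\bfx$ with $\|\bfx\|_0\le k\cdot g(p)$ and
$E[\|B(\bfx-\bfx^*)\|^2]\le h(m,p)$. Their Theorem~4 follows from
Theorem~\ref{thm:main} in a few lines.

\begin{theorem}\label{thm:noisy}
Let $g$ and $h$ be as in Theorem~\ref{thm:main}. If
$\mathrm{NP}\not\subseteq\textsc{BPTime}(n^{\polylog(n)})$, then $(g,h)$-\NSR\
has no randomized quasipolynomial-time algorithm.
\end{theorem}

We do not address the further results of \cite{FKT} that assume a form of the
projection games conjecture.

\paragraph{Importance and Prior Work.}
Guarantees for variable selection methods such as stepwise regression and LASSO
come with conditions on the design matrix. Theorem~\ref{thm:main} explains why
some condition is needed, even when both sparsity and accuracy are greatly
relaxed.

Natarajan \cite{Nat} proved that finding the sparsest approximate solution is
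NP-hard, also starting from a version of \EC. Amaldi and Kann \cite{AK},
building on the PCP-based work of Arora, Babai, Stern, and Sweedyk \cite{ABSS},
obtained almost-polynomial hardness when no residual is allowed. The proof of
Theorem~\ref{thm:main} in \cite{FKT} takes a two-prover proof system from the
PCP theorem and parallel repetition. It feeds this system into the set cover
reduction of Lund and Yannakakis \cite{LY}, using a random set system analyzed
by a concentration bound.

Several neighboring problems have hardness proofs that do not quote the PCP
theorem. Bhattiprolu, Guruswami, Lee, and Ren \cite{BGLR} obtain an
almost-polynomial gap for the sparsest nonzero vector in a real subspace. They
create a constant gap using Littlewood--Offord estimates for random sign
matrices, and then take tensor powers; over finite fields their argument is
simpler and deterministic. In 2026, work of OpenAI and of Song gave polynomial
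gaps for the closest vector problem and for nearest codewords over finite
fields (see Gao's exposition \cite{Gao}). Hair and Sahai \cite{HS} then
obtained a gap of $n^{1-\eta}$, for each $\eta>0$, for the minimum distance of
length-$n$ codes over every field, the reals included. These last gaps are
larger than ours. However, the results on sparse vectors, as stated, concern
exact solutions of linear systems. Theorem~\ref{thm:main} also requires a
Boolean matrix, an all-ones target, and a lower bound on the residual.

The closest precedent for our method is the \emph{super-assignment} framework
of Dinur, Kindler, Raz, and Safra \cite{DKRS}. We take from it the idea of
putting signed weights on low-degree polynomials, and the observation that the
weights of a short list of polynomials seldom cancel at a point. The
quasipolynomial warm-up reduction of \cite{HS} is of the same kind. It has
tables for points, lines, and planes, follows labels along chains of unique
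matches, and recovers a global polynomial by a low-degree test. Collision-free
coordinates of a code are also used to create a gap by Li, Lin, and Liu
\cite{LLL}. Our encoding by monomials of fixed degree, decoded along lines, is
familiar from Reed--Muller local decoding and private information retrieval
\cite{BF,WY}. Pairing a set with a complement to reach an all-ones target is as
in \cite{LY,FKT}. The stacking step (Proposition~\ref{prop:stack}) and the
reduction in Section~\ref{sec:noisy} are from \cite{FKT}, and we reprove both.

Our contribution is an arrangement of these ingredients in which one never has
to recover a global polynomial. The whole exact cover is read off from
\emph{one value at one point}.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Notation and Proof Outline}

Logarithms written $\lg$ are to base 2, and algorithms output rational vectors.
Repeating rows and appending zero columns does not change whether a matrix has
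an exact cover. We may therefore assume that every instance $A$ of \EC\ is
$n\times n$, where $n=2^d$ and $d\ge1$.

The first of our two propositions creates the gap in sparsity.

\begin{proposition}\label{prop:gap}
Given such a matrix $A$ and a prime $q$, put
\[
k=nq^{2d-1},\qquad \sigma=\frac{\sqrt{q/d}}{n},\qquad \eps=\frac1{5q}.
\]
In deterministic time $q^{O(d)}$ one can construct a Boolean matrix $B$ with
$m_0=2nq^{2d+1}$ rows and $p=2nq^{3d-1}$ columns that has the following
properties.
\begin{enumerate}
\item If $A$ has an exact cover, then $B\bfx^*=\bfe$ for some
$\bfx^*\in\{0,1\}^p$ with $\|\bfx^*\|_0=k$.
\item If some $\bfx\in\R^p$ satisfies $\|\bfx\|_0<k\sigma$ and
$\|B\bfx-\bfe\|\le\eps$, then $A$ has an exact cover.
\end{enumerate}
\end{proposition}

The second turns a large error tolerance into a small one.

\begin{proposition}\label{prop:stack}
Let $B$ be an $m_0\times p$ matrix, and let $c$ and $t$ be positive integers.
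Form $B'$ by stacking $R=(t^2p^cm_0)^c$ copies of $B$, so that $B'$ has
$m=Rm_0$ rows. If $\|B'\bfx-\bfe\|^2\le p^cm^{1-1/c}$, then
$\|B\bfx-\bfe\|\le1/t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} from Propositions \ref{prop:gap}
and \ref{prop:stack}]
Fix an integer $c\ge\max\{1/\delta,\,C_1,\,1/C_2\}$. Given $A$, find by trial
division a prime $q$ whose logarithm $L=\lg q$ satisfies
$(9d)^c<L<(9d)^c+1$. Build $B$ by Proposition~\ref{prop:gap}, and then $B'$ by
Proposition~\ref{prop:stack} with $t=5q$. All of this takes time
$q^{O(d)}=2^{O(d^{c+1})}$, which is quasipolynomial in $n$.

Since $2n\le q$, we have $p\le q^{3d}$. Since $L\ge L^{1/c}>9d$, we get
\[
\lg g(p)\le(3dL)^{1-1/c}\le\frac{3dL}{L^{1/c}}<\frac L3
\qquad\text{and}\qquad
\lg\bigl(n\sqrt d\,\bigr)\le\frac{3d}2<\frac L6 .
\]
Hence $g(p)<q^{1/3}<\sigma$. Also, $h(m,p)\le p^cm^{1-1/c}$.

Now suppose that $(g,h)$-\SR\ has a quasipolynomial-time algorithm. Run it on
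$(B',k)$, stopping it if it exceeds its time bound.\footnote{If the bound is on
expected time, stop at four times the bound. The success probability is then at
least $1/4$, which serves equally well.} Accept if and only if it outputs an
$\bfx$ with $\|\bfx\|_0<k\sigma$ and $\|B\bfx-\bfe\|\le\eps$.

By property~2, we accept only when $A$ has an exact cover. If $A$ has one, then
$(B',k)$ meets the promise by property~1. So with probability at least $1/2$
the algorithm succeeds, and then we accept, by
Proposition~\ref{prop:stack} and the inequality $g(p)<\sigma$. A constant
number of repetitions therefore decides \EC\ with bounded error in
quasipolynomial time. If the algorithm is deterministic, so is the whole
procedure.
\end{proof}

\paragraph{Proof Outline for Proposition \ref{prop:gap}.}
We give each variable $z_i$ its own direction in $\F_q^{2d}$. We encode $\bfz$
as a polynomial whose restriction to \emph{every} line in the $i$th direction
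has $z_i$ as its coefficient of degree $d$. The columns of $B$ are the
candidates for these restrictions. A sparse $\bfx$ uses few candidates on a
typical line, so there is a point at which, on each of the $n$ lines through
it, the candidates in use all take different values. Prescribing one value at
that point singles out one candidate in each direction. The rows of $B$ force
these $n$ candidates to have nearly equal weights, and then force their top
coefficients to form an exact cover. Handling all $n$ directions at once costs
a factor of $n$ in the gap, which is harmless because $q$ is far larger than
$n$.

\subsection{Proof of Proposition \ref{prop:gap}}

\paragraph{Construction of $B$.}
Let $\F=\F_q$. Choose distinct $d$-element subsets $S_1,\dots,S_n$ of
$\{1,\dots,2d\}$, which is possible because $\binom{2d}{d}\ge2^d$. Let
$\bfv_i\in\F^{2d}$ be the indicator vector of $S_i$. An \emph{$i$-line} is a set
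of the form $\ell=\{\bfo+\lambda\bfv_i:\lambda\in\F\}$; we fix one base point
$\bfo$ for each. For each $i$, the $q^{2d-1}$ $i$-lines partition $\F^{2d}$.

A \emph{label} is a polynomial $P\in\F[\lambda]$ of degree at most $d$ in which
the coefficient of $\lambda^d$ is 0 or 1. We call this coefficient the
\emph{bit} of $P$. There are $2q^d$ labels.

The matrix $B$ has one column for each triple $(i,\ell,P)$, where
$1\le i\le n$, $\ell$ is an $i$-line, and $P$ is a label. This makes
$p=2nq^{3d-1}$ columns. We say that the column $(i,\ell,P)$ has \emph{type} $i$,
and that it \emph{reports} the value $P(\lambda)$ at the point
$\bfo+\lambda\bfv_i$ of $\ell$. It reports nothing at points off $\ell$.

For $\bfx\in\R^p$, $\bfu\in\F^{2d}$, and $a\in\F$, define the real numbers
\begin{align*}
w_i(\bfu,a)&=\text{the sum of the entries of $\bfx$ on the type-$i$ columns
that report $a$ at $\bfu$},\\
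w_i^+(\bfu,a)&=\text{the same sum, restricted to columns whose label has bit 1},\\
r(\bfu,a)&=\textstyle\sum_{b\ne a}w_1(\bfu,b).
\end{align*}
The system $B\bfx=\bfe$ consists of the following $2n$ equations for each pair
$(\bfu,a)$:
\begin{align}
w_i(\bfu,a)+r(\bfu,a)&=1 &&(1\le i\le n),\label{eq:agree}\\
\sum_{i=1}^nA_{ji}\,w_i^+(\bfu,a)+r(\bfu,a)&=1 &&(1\le j\le n).\label{eq:cover}
\end{align}
The columns counted in $r(\bfu,a)$ report values other than $a$ at $\bfu$, so
each left-hand side is a sum of distinct entries of $\bfx$. Thus $B$ is
Boolean. It has $2nq^{2d+1}$ rows and can be written down in time $q^{O(d)}$.

\paragraph{Analysis of $B$.}

\begin{lemma}
The matrix $B$ has property 1.
\end{lemma}

\begin{proof}
Let $\bfz$ be an exact cover, and define a polynomial over $\F$ by
\[
f(\bfu)=\sum_{j=1}^n z_j\prod_{s\in S_j}u_s .
\]
Substitute $\bfu=\bfo+\lambda\bfv_i$. The $j$th product becomes a polynomial in
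$\lambda$ of degree at most $|S_i\cap S_j|$, which is less than $d$ for
$j\ne i$. For $j=i$ it is monic of degree $d$. Hence $f(\bfo+\lambda\bfv_i)$ is
a label with bit $z_i$.

For each $i$ and each $i$-line, let $\bfx^*$ be 1 on the column with this label,
and let $\bfx^*$ be 0 elsewhere. Then $\|\bfx^*\|_0=k$. Fix $(\bfu,a)$, and let
$\chi$ be 1 if $f(\bfu)=a$ and 0 otherwise. We have $w_i(\bfu,a)=\chi$,
$w_i^+(\bfu,a)=z_i\chi$, and $r(\bfu,a)=1-\chi$. So \eqref{eq:agree} holds, and
\eqref{eq:cover} holds because $A\bfz=\bfe$.
\end{proof}

\begin{lemma}
The matrix $B$ has property 2.
\end{lemma}

\begin{proof}
Suppose that $\|\bfx\|_0<k\sigma$ and $\|B\bfx-\bfe\|\le\eps$. In particular,
each of the equations \eqref{eq:agree} and \eqref{eq:cover} holds to within
$\eps$. Call a column \emph{active} if its entry in $\bfx$ is nonzero.

\medskip\noindent\textbf{Step 1: choosing a point.}
Call a point \emph{ambiguous} if two distinct active columns of the same type
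report the same value there. Two such columns belong to the same line. Consider
an $i$-line with $s$ active columns. It has $q$ points, and any two of its
labels agree at no more than $d$ of them. So these columns make at most
\[
\min\{q,\;ds^2\}\le s\sqrt{dq}
\]
points ambiguous. Summing over all $i$ and all $i$-lines, the number of
ambiguous points is at most
\[
\|\bfx\|_0\sqrt{dq}<k\sigma\sqrt{dq}=q^{2d}.
\]
We can therefore fix a point $\bfu$ that is not ambiguous.

\medskip\noindent\textbf{Step 2: choosing a value.}
Equation \eqref{eq:agree} with $i=1$ gives
$\sum_{b\in\F}w_1(\bfu,b)\ge1-\eps$. Hence we can fix an $a$ with
$w_1(\bfu,a)\ge(1-\eps)/q>4\eps$. Write $w_i=w_i(\bfu,a)$ and $W=1-r(\bfu,a)$.
By \eqref{eq:agree}, $w_i$ is within $\eps$ of $W$ for every $i$. Using this
first for $i=1$ and then for all $i$, we obtain
\begin{equation}\label{eq:large}
W>3\eps\qquad\text{and}\qquad w_i\ge W-\eps>0 .
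\end{equation}

\noindent\textbf{Step 3: reading off the cover.}
Since $w_i\ne0$, some active column of type $i$ reports $a$ at $\bfu$. Since
$\bfu$ is not ambiguous, only one does. Let $z_i\in\{0,1\}$ be the bit of its
label. Then $w_i^+(\bfu,a)=z_iw_i$, so \eqref{eq:cover} gives, for every $j$,
\[
W-\eps\;\le\;\sum_{i=1}^nA_{ji}z_iw_i\;\le\;W+\eps .
\]
The sum in the middle has exactly $(A\bfz)_j$ nonzero terms, and by
\eqref{eq:large} each is at least $W-\eps$. It has at least one such term,
because $W-\eps>0$. It cannot have two or more, because $2(W-\eps)>W+\eps$.
Therefore $A\bfz=\bfe$.
\end{proof}

The two lemmas together prove Proposition~\ref{prop:gap}.

\subsection{Proof of Proposition \ref{prop:stack}}

\begin{proof}
Stacking multiplies the squared error by $R$, so
\[
\|B\bfx-\bfe\|^2=\frac{\|B'\bfx-\bfe\|^2}{R}
\le\frac{p^c(Rm_0)^{1-1/c}}{R}
\le\frac{p^cm_0}{R^{1/c}}=\frac1{t^2}.\qedhere
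\]
\end{proof}

\section{The Statistical Problem}\label{sec:noisy}

Under the promise, the noiseless response is the known vector $\bfe$, so a
reduction can supply the noise itself. We keep the convention of \cite{FKT}
that a randomized algorithm can sample from $N(0,1)$.

\begin{proof}[Proof of Theorem \ref{thm:noisy}]
Suppose that $(g,h)$-\NSR\ has a randomized quasipolynomial-time algorithm.
Given $(B,k)$ meeting the promise, form $\bfy$ by adding independent $N(0,1)$
noise to the entries of $\bfe$, and run the algorithm on $(B,k,\bfy)$. Its output
satisfies $\|\bfx\|_0\le k\cdot g(p)$ and $E[\|B\bfx-\bfe\|^2]\le h(m,p)$. By
Markov's inequality, with probability at least $1/2$ we have
\[
\|B\bfx-\bfe\|^2\le2h(m,p)\le p^{C_1+1}m^{1-C_2}.
\]
(We may assume $p\ge2$, since the problem is trivial for $p=1$.) This
contradicts Theorem~\ref{thm:main} with $C_1+1$ in place of $C_1$.
\end{proof}

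\end{document}
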